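# A short proof that ergodic torus homeomorphisms with a rational rotation segment are annular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a Lebesgue-ergodic torus homeomorphism have a non-rational mean rotation vector, and let its rotation set be a segment of rational slope through a rational point. Bortolatto and Tal proved that some power of it is annular. We give a short proof that uses only Birkhoff's ergodic theorem, compactness and winding numbers. One further winding-number lemma removes the ergodicity and irrationality hypotheses.

## 1. Introduction

Let $f$ be a homeomorphism of $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ homotopic to the identity, and let $F$ be a lift of $f$. The *rotation set* $\rho(F)$ of [MZ] is the set of limits of sequences $(F^{n_j}(z_j)-z_j)/n_j$ with $n_j\to\infty$. If $f$ preserves Lebesgue measure $\lambda$, put $\rho_\lambda(F)=\int_{\mathbb T^2}(F-\mathrm{id})\,d\lambda$. The map $f$ is *annular* if, for some lift $G$ and some nonzero $v\in\mathbb Z^2$, the numbers $\langle G^n(z)-z,v\rangle$ are bounded uniformly in $z\in\mathbb R^2$ and $n\in\mathbb Z$.

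**Theorem 1** (Bortolatto–Tal [BT]). *Suppose that $\rho(F)$ is a nondegenerate segment of rational slope that meets $\mathbb Q^2$. If $\lambda$ is invariant and ergodic and $\rho_\lambda(F)\notin\mathbb Q^2$, then some power of $f$ is annular.*

### Previous results

I know of three proofs.

* The original proof [BT] uses Franks' theorem realizing rational rotation vectors by periodic orbits [F], and Atkinson's lemma [A]. It also imports several results of Tal [T] on unbounded forward-invariant sets and their $\omega$-limits.
* Guelman, Koropecki and Tal [GKT] replace the hypotheses on $\lambda$ by the existence of an invariant probability measure of full support. They use Franks' theorem, the theory of strictly toral dynamics [KT1], and a theorem on prime ends [KLN].
* Dávalos [D] removes all hypotheses on measures. His proof rests on Le Calvez's foliated Brouwer theorem [LC].

The recent higher-genus analogue [GT] uses forcing theory, and refers to [GKT, D] for the torus.

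### What is new

The contribution is the proof, which is complete in Sections 2–4. It uses none of the results just listed, and it needs no periodic points, Brouwer theory, prime ends or plane separation theorems.

The main new step is Lemma 4. If two disjoint invariant continua come close at points $p$ and $q$, we use
$$\arg\frac{\zeta-p}{q-\zeta}$$
as an angular coordinate on their complement. In this coordinate the displacement has bounded oscillation, as it does for a circle homeomorphism. This estimate replaces the separation and trapping arguments of [BT, §6]. It applies to all recurrent points, so Franks' theorem becomes unnecessary. The continua themselves come from one nested intersection (Lemma 3), which replaces the input from [T].

Several ideas are borrowed, and are proved again here. Invariant continua attached to an end go back to Birkhoff, and are used in this setting in [AT, T]. From [BT] come Lemma 2, the question of whether translates of the two continua meet, the short segment joining them, and the device of translating a point off both. The recurrence statement in Lemma 1 is an easy classical case of Atkinson's lemma.

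Section 5 is not needed for Theorem 1. It extends the method to an elementary proof of the bounded displacement theorem of [GKT].

## 2. Setting

### Normalization

By the ergodic theorem, $(F^n(z)-z)/n\to\rho_\lambda(F)$ for Lebesgue-almost every $z$. Replace $F$ by $PF^sP^{-1}-u$, where $P\in SL(2,\mathbb Z)$, $s\ge1$ and $u\in\mathbb Z^2$. This transforms $\rho(F)$ and these limits by the rational affine bijection $\xi\mapsto sP\xi-u$. So we may assume that
$$\rho(F)=\{0\}\times[a,b],\qquad b-a>4, \tag{1}$$
and that $(F^n(z)-z)/n\to(0,\alpha)$ almost everywhere, with $\alpha$ irrational. Ergodicity may be lost in taking the power, but we do not use it again.

Identify $\mathbb R^2$ with $\mathbb C$, and put
$$m_N=\sup\{|\operatorname{Re}(F^n(z)-z)| : z\in\mathbb C,\ |n|\le N\}.$$
Since $F-\mathrm{id}$ is bounded, (1) and the definition of $\rho(F)$ give
$$m_N=o(N). \tag{2}$$
To prove Theorem 1, it suffices to show that $m_N$ is bounded.

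### The sphere

The covering $E(z)=e^{2\pi z}$ identifies $\mathbb C/i\mathbb Z$ with $\mathbb C^*$. So $F$ induces a homeomorphism $g$ of the sphere $S=\mathbb C^*\cup\{0,\infty\}$ that fixes $0$ and $\infty$ and satisfies $g\circ E=E\circ F$. Put
$$x(\zeta)=\tfrac1{2\pi}\log|\zeta|\in[-\infty,\infty],\qquad T(\zeta)=e^{2\pi}\zeta .$$
Then $x(E(z))=\operatorname{Re}z$, $x\circ T=x+1$ and $gT=Tg$.

For $X\subset S$ write $\widetilde X=E^{-1}(X)$, and call $X$ *invariant* if $g(X)=X$. A *continuum* is a nonempty compact connected set. The winding number $\operatorname{wind}(\gamma,\cdot)$ of a loop $\gamma$ in $\mathbb C^*$ is locally constant on $S\setminus\gamma$ and vanishes at $\infty$.

### Recurrent points

Call $z\in\mathbb C$ *$r$-recurrent* if $\operatorname{Im}F^n(z)/n\to r$ and $E(z)$ is recurrent for $g$. In that case there are integers $n_j\to\infty$ and $k_j$ with
$$F^{n_j}(z)-ik_j\to z,\qquad k_j/n_j\to r. \tag{3}$$
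The set of $r$-recurrent points is invariant under translation by $\mathbb Z+i\mathbb Z$.

**Lemma 1.** *For every $f$-invariant probability measure $\mu$, the lifts of $\mu$-almost every point are $r$-recurrent for some $r$ depending on the point. There exist an $a$-recurrent point and a $b$-recurrent point.*

*Proof.* Lift $\mu$ to a $g$-invariant measure $\nu$ on $\mathbb C^*$. It gives mass $1$ to each annulus $\{t\le x<t+1\}$. Let $D\subset\{|x|<R\}$ be open, and let $B$ be the set of points of $D$ that never return to $D$. The sets $B,g(B),\dots,g^{N-1}(B)$ are disjoint and lie in $\{|x|<R+m_N\}$. Hence
$$N\nu(B)\le 2(R+m_N)+1,$$
and $\nu(B)=0$ by (2). Letting $D$ run through a countable base shows that $\nu$-almost every point is recurrent. By the ergodic theorem, the vector $\lim(F^n(z)-z)/n$ exists $\mu$-almost everywhere and has mean $\int(F-\mathrm{id})\,d\mu$. This proves the first assertion.

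Now take orbit segments exhibiting $(0,a)\in\rho(F)$, and let $\mu$ be a weak limit point of the uniform measures on their projections to $\mathbb T^2$. Then $\mu$ is invariant, and the mean above is $(0,a)$. The limit vector lies in $\{0\}\times[a,b]$, so it equals $(0,a)$ almost everywhere. The same argument applies to $b$. ∎

Taking $\mu=\lambda$ shows that the $\alpha$-recurrent points are dense.

## 3. Three lemmas

Say that an open set $W\subset\mathbb C^*$ *winds* if each component $O$ of $\widetilde W$ satisfies $O+ik=O$ for some integer $k\neq0$.

**Lemma 2.** *Every invariant open set $W\subset\mathbb C^*$ winds. Consequently, $S$ is the only invariant continuum containing both $0$ and $\infty$.*

*Proof.* A component $O$ of $\widetilde W$ contains an $\alpha$-recurrent point. Both $F$ and translation by $i$ permute the components, so (3) gives $F^{n_j}(O)=O+ik_j$ for all large $j$. As $\alpha$ is irrational, two of these pairs, $(n,k)$ and $(n',k')$, satisfy $n'k\ne nk'$. But
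$$O+in'k=F^{nn'}(O)=O+ink',$$
so $W$ winds.

Let $X\ne S$ be an invariant continuum containing $0$ and $\infty$. Its complement winds, so it contains a loop $\gamma$ with $\operatorname{wind}(\gamma,0)\ne0$. This is impossible, since $\operatorname{wind}(\gamma,\cdot)$ is constant on $X$ and vanishes at $\infty$. ∎

**Lemma 3.** *There are invariant continua $K_-$ and $K_+$ with*
$$\{0\}\subsetneq K_-\subset\{x\le0\},\qquad \{\infty\}\subsetneq K_+\subset\{x\ge0\}.$$

*Proof.* Let $C_N$ be the component of $\infty$ in the compact set
$$\{\zeta\in S: x(g^n\zeta)\ge0\text{ for all }|n|\le N\}.$$
These continua decrease with $N$, and $g^n(C_{M+N})\subset C_N$ for $|n|\le M$. Also, $C_N$ contains a point with $x=m_N$, because it contains $\{x\ge m_N\}$.

Suppose that $C_N\subset\{x\ge1\}$ for some $N\ge1$. Then $x\circ g^n\ge1$ on $C_{M+N}$ for $|n|\le M$, and therefore $T^{-1}C_{M+N}\subset C_M$ for all $M\ge0$. By induction, $C_{kN}\subset\{x\ge k\}$. Thus $m_{kN}\ge k$ for all $k\ge1$, contrary to (2).

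So every $C_N$ meets the compact set $\{x\le1\}$, and hence so does the continuum $K_+=\bigcap_N C_N$. It is invariant because $g^{\pm1}(C_{N+1})\subset C_N$. The construction of $K_-$ is symmetric. ∎

Call a round open disc $D\subset\mathbb C^*$ *small* if each component of $\widetilde D$, and its image under $F^{-1}$, has diameter less than $1/2$. The components are translates of one another by $i\mathbb Z$. So, by continuity, every point of $\mathbb C^*$ is the centre of a small disc.

**Lemma 4.** *Let $X_-\ni0$ and $X_+\ni\infty$ be disjoint invariant continua that meet a common small disc. Suppose that $W=S\setminus(X_-\cup X_+)$ winds. If $\widetilde W$ contains an $r$-recurrent point and an $r'$-recurrent point, then $|r-r'|\le4$.*

*Proof.* Join $X_-$ to $X_+$ by a straight segment in the small disc. It contains an open subsegment $(p,q)\subset W$ with $p\in X_-$ and $q\in X_+$. Put
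$$h(\zeta)=\frac{\zeta-p}{q-\zeta}.$$
This function is real and positive exactly on $(p,q)$.

*An angular coordinate.* For a loop $\gamma$ in $W$, the connectedness of $X_\pm$ gives $\operatorname{wind}(\gamma,p)=\operatorname{wind}(\gamma,0)$ and $\operatorname{wind}(\gamma,q)=0$. Hence $h(\zeta)/\zeta$ has a continuous argument $2\pi\varphi$ on $W$. Define
$$\theta:\widetilde W\to\mathbb R,\qquad \theta(z)=\operatorname{Im}z+\varphi(E(z)).$$
Then $2\pi\theta$ is a continuous argument of $h\circ E$, and
$$\theta(z+i)=\theta(z)+1,\qquad \theta(F(z+i))=\theta(F(z))+1. \tag{4}$$
So $\theta$ takes integer values exactly on the lifts of $(p,q)$, and it is constant on each lift. By (4), there is one lift $\sigma$ such that
$$\theta^{-1}(j)=\sigma+ij\qquad\text{for every }j\in\mathbb Z.$$

*For $j\in\mathbb Z$, the sets $\{\theta\ge j\}$ and $\{\theta\le j\}$ are connected.* Since $W$ winds, (4) shows that $\theta$ maps each component of $\widetilde W$ onto $\mathbb R$. So any point of either set can be joined to the arc $\sigma+ij$ by a path in $\widetilde W$. Stopped when it first reaches this arc, the path stays in the set.

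*The estimate.* The arcs $\sigma+ij$ are more than $1/2$ apart, so $F^{-1}(\sigma)$ meets at most one of them. The interval $\theta(F^{-1}(\sigma))$ therefore contains at most one integer. Hence it lies in $(c-1,c+1)$ for some $c\in\mathbb Z$.

The zero set of $\theta\circ F$ is $F^{-1}(\sigma)$. So $\theta\circ F$ has constant sign on each of the connected sets $\{\theta\ge c+1\}$ and $\{\theta\le c-1\}$. By (4), it is positive on the first and negative on the second.

The function $\theta\circ F-\theta$ is unchanged by translations in $i\mathbb Z$. Translating a point into $\{c+1\le\theta<c+2\}$, and then into $\{c-2<\theta\le c-1\}$, gives
$$-c-2<\theta\circ F-\theta<-c+2\qquad\text{on }\widetilde W. \tag{5}$$

If $z\in\widetilde W$ is $r$-recurrent, then (3) and (4) give $\theta(F^{n_j}(z))-k_j\to\theta(z)$. Summing (5) along the orbit and dividing by $n_j$ yields $|r+c|\le2$. Likewise $|r'+c|\le2$. ∎

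## 4. Proof of Theorem 1

Take $K_\pm$ from Lemma 3, and put $L_\pm=\bigcup_{k\in\mathbb Z}T^kK_\pm$.

**Step 1: some $T^kK_-$ meets $K_+$.** Suppose not, so that $L_-\cap L_+=\emptyset$. The closure of $L_-$ is an invariant continuum containing $0$ and $\infty$, so it equals $S$ by Lemma 2. Hence a small disc centred at a point of $K_+\setminus\{\infty\}$ meets some $T^kK_-$. By Lemma 2, the set
$$W=S\setminus(T^kK_-\cup K_+)$$
winds.

Every $\zeta\in\mathbb C^*$ has a translate $T^l\zeta$ in $W$. Indeed, if $\zeta\notin L_+$, take a translate with $x>k$. If $\zeta\notin L_-$, take one with $x<0$. By Lemma 1, $\widetilde W$ therefore contains an $a$-recurrent point and a $b$-recurrent point. Lemma 4 gives $b-a\le4$, contrary to (1).

**Step 2: the bound.** For $k$ given by Step 1, the set $T^kK_-\cup K_+$ is an invariant continuum containing $0$ and $\infty$. By Lemma 2,
$$T^kK_-\cup K_+=S. \tag{6}$$
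A point with $-1\le x<0$ is not in $K_+$, so its whole orbit lies in $T^kK_-\subset\{x\le k\}$. Since $g$ commutes with $T$, it follows that
$$x(g^n\zeta)-x(\zeta)\le k+1\qquad\text{for all }\zeta\in\mathbb C^*,\ n\in\mathbb Z.$$
Replacing $(\zeta,n)$ by $(g^n\zeta,-n)$ gives the lower bound $-(k+1)$. Thus $m_N\le k+1$ for all $N$, which proves Theorem 1. ∎

## 5. Removing ergodicity and irrationality

**Theorem 2** (Guelman–Koropecki–Tal [GKT]). *Suppose that $\rho(F)$ is a nondegenerate segment of rational slope that meets $\mathbb Q^2$. If $f$ preserves a probability measure of full support, then some power of $f$ is annular.*

The normalization (1) and Lemmas 1, 3 and 4 remain valid. It suffices to obtain (6) without Lemma 2. We use three more textbook facts.

* **(i)** If $Y$ is a proper closed subset of a continuum $X\subset S$, then every component of $Y$ meets the boundary of $Y$ in $X$.
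* **(ii)** Each component of the complement of a continuum in $S$ is an open topological disc with connected complement.
* **(iii)** Two connected open sets that cover $\mathbb C$ have connected intersection (Mayer–Vietoris).

### Choosing the continua

Construct $K_-$ as in Lemma 3. The continuum $X=\overline{L_-}$ contains $0$ and $\infty$, and is invariant under both $g$ and $T$. Construct $K_+$ as in Lemma 3, but with $X$ in place of $S$. The same proof works, because by (i) the component of $\infty$ in $X\cap\{x\ge m_N\}$ contains a point with $x=m_N$.

Now $K_+\subset\overline{L_-}$, so some small disc meets both $K_+$ and some $T^kK_-$. Also $TC_N\subset C_N$, so $TK_+\subset K_+$. Likewise $K_-\subset TK_-$.

Let $U$ be the component of $0$ in $S\setminus K_+$, and let $V$ be the component of $\infty$ in $S\setminus K_-$. These sets are invariant, and
$$\{x<0\}\subset U,\qquad T^{-1}U\subset U,\qquad \{x>0\}\subset V,\qquad TV\subset V.$$
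Enlarge $K_+$ to $S\setminus U$ and $K_-$ to $S\setminus V$, and redefine $L_\pm$ accordingly. By (ii), the conclusions of Lemma 3 still hold. So do the statement about the small disc and the inclusions $TK_+\subset K_+$ and $K_-\subset TK_-$. Since $U$ and $V$ are discs about $0$ and $\infty$, the sets $\widetilde U$ and $\widetilde V$ are connected and simply connected.

Put
$$Z_k=T^kK_-\cap K_+,\qquad W_k=S\setminus(T^kK_-\cup K_+)=U\cap T^kV.$$
If $Z_k=\emptyset$, then $\widetilde U$ and $\widetilde V+k$ cover $\mathbb C$. By (iii), $\widetilde W_k$ is then connected, so $W_k$ winds.

Step 1 used Lemma 2 only to find the small disc and to show that $W$ winds. It therefore applies here, and shows that some $Z_k$ is nonempty. The sets $Z_k$ increase with $k$, so they are nonempty for all large $k$.

### A linking lemma

**Lemma 5.** *If $\widetilde W_k$ contains an $r$-recurrent point $z_0$, then $\operatorname{Im}F^n(w)/n\to r$ for every $w\in\widetilde Z_k$.*

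*Proof.* A point $w\in\widetilde Z_k$ satisfies $0\le\operatorname{Re}w\le k$, and lies outside the simply connected domains $\widetilde U$ and $\widetilde V+k$. Define two functions of $z$:

* $A_w$ is the branch of $\arg(w-z)$ on $\widetilde U$ that takes principal values for $\operatorname{Re}z<0$;
* $B_w$ is the branch of $\arg(z-w)$ on $\widetilde V+k$ that takes principal values for $\operatorname{Re}z>k$.

For $z\in\widetilde W_k$, put
$$I(z,w)=A_w(z)-B_w(z).$$
This is an odd multiple of $\pi$, so it is locally constant in $z$.

*Invariance.* Let $G=F^n-il$ with $n,l\in\mathbb Z$. This map preserves $\widetilde U$, $\widetilde V+k$ and $\widetilde Z_k$, and $G-\mathrm{id}$ is bounded. The function
$$z\mapsto\frac{G(z)-G(w)}{z-w}$$
has no zero on $\mathbb C\setminus\{w\}$ and tends to $1$ at infinity. Since a sphere minus a point is simply connected, this function has a continuous argument $\Lambda$ tending to $0$ at infinity.

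Both $A_{G(w)}\circ G-A_w$ and $B_{G(w)}\circ G-B_w$ are continuous arguments of the same function, on connected domains. They tend to $0$ as $z\to-\infty$ and $z\to+\infty$, respectively, along the real axis. So each agrees with $\Lambda$ on its domain. Subtracting gives
$$I(G(z),G(w))=I(z,w). \tag{7}$$

*Values far from $z_0$.* Fix a path from $-1$ to $z_0$ in $\widetilde U$, and a path from $k+1$ to $z_0$ in $\widetilde V+k$. As $\operatorname{Im}w\to\pm\infty$ in $\widetilde Z_k$, the change of $\arg(z-w)$ along either path tends to $0$. Hence $A_w(z_0)\to\pm\pi/2$ and $B_w(z_0)\to\mp\pi/2$. So there is $C>0$ such that
$$I(z_0,w)=\pi\ \text{ if }\operatorname{Im}w>C,\qquad I(z_0,w)=-\pi\ \text{ if }\operatorname{Im}w<-C. \tag{8}$$

*Conclusion.* Take $G=F^{n_j}-ik_j$ as in (3), with $j$ so large that $G(z_0)$ and $z_0$ lie in the same component of $\widetilde W_k$. By (7), $I(z_0,\cdot)$ is constant on each $G$-orbit in $\widetilde Z_k$. By (8), no such orbit visits both $\{\operatorname{Im}>C\}$ and $\{\operatorname{Im}<-C\}$. The same holds for all its translates by $i\mathbb Z$, so the orbit is bounded. Therefore $\operatorname{Im}F^n(w)/n\to k_j/n_j$. This holds for every large $j$, so the limit is $r$. ∎

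### Proof of Theorem 2

As in Step 1, a point of $\mathbb C^*$ outside $L_-\cap L_+$ has a $T$-translate in $W_k$, for every $k$. A point of $L_-\cap L_+$ has a $T$-translate in $Z_k$, for all large $k$. So we can fix $k$ such that $Z_k\ne\emptyset$ and $\widetilde W_k\cup\widetilde Z_k$ contains both an $a$-recurrent point and a $b$-recurrent point.

Suppose that $W_k\ne\emptyset$. By Lemma 1 and full support, $\widetilde W_k$ contains an $r$-recurrent point for some $r$. By Lemma 5, every point of $\widetilde Z_k$ has vertical speed $r$. As $Z_k\ne\emptyset$, Lemma 5 also forces $r'=r$ for every $r'$-recurrent point of $\widetilde W_k$. Hence $a=r=b$, a contradiction.

So $W_k=\emptyset$. This is (6), and the rest of Step 2 gives $m_N\le k+1$. ∎
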